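\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
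\newcommand{\sst}{\mathrm{sst}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{Brauer groups for singular quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Brauer group of every moduli space of semistable complex quiver representations. Its classes are Zariski locally trivial, and every finite abelian group occurs, already for weighted points on the projective line.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A moduli space built by geometric invariant theory comes with three Brauer groups: that of the stable locus, that of a resolution of singularities, and that of the space itself. When the stable locus is smooth, the first two are subgroups of the Brauer group of the function field and can be studied through ramification. The third is of a different nature. On a singular variety, an Azumaya algebra can be locally trivial and still have a non-zero class \cite{Ojanguren}, and the group $H^2(X,\GG_m)$ need not be torsion \cite{GB}. A class of singular varieties where such phenomena have been worked out is that of toric varieties \cite{DF}, \cite{DFM}.

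For vector bundles on a curve, the stable locus was treated by Balaji, Biswas, Gabber and Nagaraj \cite{BBGN}, and the resolution by Biswas, Hogadi and Holla \cite{BHH}. For representations of a quiver $Q$ with dimension vector $\bd$, Reineke and Schr\"oer \cite{RS} showed under a codimension hypothesis that the Brauer group of the stable locus $M_\bd^\st(Q)$ is cyclic of order $\gcd(d_i)$. The Brauer group of a resolution vanishes. This goes back to Saltman \cite{Saltman} and Le Bruyn and Schofield \cite{LBS}, and was recently proved geometrically by Belmans, Petrella and Torres \cite{BPT}. These results do not determine the Brauer group of the whole moduli space $M_\bd^\sst(Q)$ of semistable representations. (The conjecture in \cite{RS} is printed with this symbol, but its context is the stable locus.)

We compute this remaining group for all quivers, stabilities and dimension vectors, with no codimension hypothesis. Let $\Lambda=\ZZ Q_0$, and let $\Lambda_\bd\subset\Lambda$ be the subgroup generated by the dimension vectors of all Jordan--H\"older factors of semistable representations of dimension vector $\bd$. Theorem \ref{main theorem} gives an isomorphism
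$$
\Br(M_\bd^\sst(Q))\simeq\Ext^1(\Lambda/\Lambda_\bd,\ZZ),
$$
and also describes the full group $H^2(M_\bd^\sst(Q),\GG_m)$, which is often infinite.

The answer behaves quite differently from the one for the stable locus. Every Brauer--Severi scheme over $M_\bd^\sst(Q)$ is Zariski locally trivial (Theorem \ref{local triviality}), so that no non-zero Brauer class of the stable locus extends. Nevertheless, every finite abelian group occurs, and it does so for a moduli space of weighted points on $\PP^1$, which is a projective variety with at most isolated singularities (Theorem \ref{all groups}). For vector bundles with fixed determinant on a curve, the same method shows that the Brauer group of the singular moduli space vanishes (Theorem \ref{bundles}).

The proof compares the moduli space with the moduli stack through the Leray spectral sequence, a standard device for Brauer groups of stacks (see for example \cite{Achenjang}, and \cite{IJ} for quotient stacks and their relation to geometric invariant theory). The stack is handled by the argument of Atiyah and Bott \cite{AB}. What is new is the identification of the remaining term with a group of additive functions on dimension vectors, and the consequences drawn from it.

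The main open problem on the birational geometry of quiver moduli is whether they are stably rational. We do not settle it. By Theorem \ref{local triviality}, the classes found here give no obstruction to rationality.

Sections \ref{brauer} and \ref{quiver} contain the tools on quotients and on quivers. The main theorem is proved in Section \ref{main}, and local triviality in Section \ref{local}. Section \ref{lkq} deals with loop and Kronecker quivers, Section \ref{points} with weighted points, and Section \ref{curves} with vector bundles.

\section{Recollections on Brauer groups and quotients}\label{brauer}

We work over $\CC$, and cohomology with coefficients in $\GG_m$ is \'etale cohomology. For a quasiprojective variety $X$, the Brauer group $\Br(X)$ is the torsion part of $H^2(X,\GG_m)$, by Gabber's theorem \cite{deJong}. If $X$ is smooth and connected, then $H^2(X,\GG_m)$ embeds into the Brauer group of the function field, and in particular is torsion \cite{GB}.

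In this section, $G$ is a product of general linear groups, acting on a smooth connected variety $R$ with a good quotient $\pi:R\ra M$, where $M$ is quasiprojective. For an \'etale morphism $U\ra M$ we write $R_U=R\times_MU$. The projection $R_U\ra U$ is again a good quotient, and $R_U\ra R$ preserves stabilizers. A complex point of $R_U$ is called \emph{polystable} if its orbit is closed, or equivalently if its image in $R$ has a closed orbit.

A $G$-linearized invertible sheaf $\shL$ on $R_U$ gives, for each polystable point $x$, the character by which the stabilizer $G_x$ acts on the fiber of $\shL$ at $x$. Kempf's descent lemma (\cite{DN}, Th\'eor\`eme 2.3) states that $\shL$ is a pullback from $U$ if and only if all these characters are trivial.

\begin{definition}
A \emph{weight} on $U$ is a family $\omega=(\omega_x)$ of characters $\omega_x:G_x\ra\GG_m$, indexed by the polystable points of $R_U$, which \'etale locally on $U$ comes from a $G$-linearized invertible sheaf. The group of weights is denoted by $W(U)$.
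\end{definition}

\begin{proposition}\label{sequence}
There is an exact sequence
$$
\Pic^G(R)\lra W(M)\stackrel{\delta}{\lra}H^2(M,\GG_m)\lra H^2([R/G],\GG_m),
$$
which is compatible with restriction to open subsets of $M$.
\end{proposition}

\proof
Let $q:[R/G]\ra M$ be the canonical morphism. Since the quotient is good, we have $q_*\GG_m=\GG_m$. The sheaf $R^1q_*\GG_m$ is associated with the presheaf $U\mapsto\Pic^G(R_U)$. The groups $W(U)$ form a sheaf, so we get a homomorphism $R^1q_*\GG_m\ra W$. It is surjective by the definition of weights. It is injective by Kempf's lemma, because invertible sheaves on $U$ are locally trivial. The sequence is now part of the exact sequence of low degree terms in the Leray spectral sequence for $q$.
\qed

\medskip
The next fact is a variant of a result of Sansuc (\cite{Sansuc}, Proposition 6.10).

\begin{proposition}\label{injective}
The pullback map $H^2([R/G],\GG_m)\ra H^2(R,\GG_m)$ is injective. In particular, its source is a torsion group.
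\end{proposition}

\proof
The cover $R\ra[R/G]$ gives a spectral sequence
$$
E_1^{pq}=H^q(G^p\times R,\GG_m)\Longrightarrow H^{p+q}([R/G],\GG_m).
$$
Its rows may be replaced by the normalized complexes, which consist of the classes that become trivial whenever one of the $p$ group coordinates is set equal to $1$. By Rosenlicht's lemma (\cite{Sansuc}, Lemme 6.5), each unit on $G^p\times R$ is a product of characters of the $p$ factors and a unit on $R$. So the normalized row $q=0$ vanishes for $p\geq2$. Since $G$ is open in an affine space, we have $\Pic(G^p\times R)=\Pic(R)$, and the normalized row $q=1$ vanishes for $p\geq1$. Thus $E_2^{2,0}=E_2^{1,1}=0$.
\qed

\medskip
To compute $W(M)$, we need one tool that constrains weights and one that produces them. For a character $\chi$ and a one-parameter subgroup $\lambda$ of some group, let $\langle\chi,\lambda\rangle$ be the integer $n$ with $\chi(\lambda(t))=t^n$.

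\begin{proposition}\label{pairing}
Let $\omega\in W(M)$, and let $\lambda$ be a one-parameter subgroup of $G$. There is a locally constant function $x\mapsto n(\lambda,x)\in\ZZ$ on the fixed locus of $\lambda$ in $R$, with the following properties:
\begin{enumerate}
\item If $x$ is polystable, then $n(\lambda,x)=\langle\omega_x,\lambda\rangle$.
\item We have $n(g\lambda g^{-1},gx)=n(\lambda,x)$ for all $g\in G$.
\item If $\lambda,\lambda'$ commute and fix $x$, then $n(\lambda\lambda',x)=n(\lambda,x)+n(\lambda',x)$.
\end{enumerate}
\end{proposition}

\proof
Choose an \'etale surjection $U\ra M$ and a linearized sheaf $\shL$ on $R_U$ inducing $\omega$. Define $n(\lambda,x)$ as the exponent with which $\lambda$ acts on the fiber of $\shL$ at a point above $x$. By Kempf's lemma, the two pullbacks of $\shL$ to $R_{U\times_MU}$ differ by an invertible sheaf from $U\times_MU$, on whose fibers all stabilizers act trivially. So the exponent does not depend on the point above $x$. It is locally constant on the fixed locus in $R_U$, and hence on the fixed locus in $R$, since \'etale morphisms are open. The three properties follow from the definition.
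\qed

\begin{proposition}\label{slice}
Let $x\in R$ be polystable, and let $\chi$ be a character of $G_x$. Then there is an \'etale morphism $U\ra M$ whose image contains $\pi(x)$, and a linearized invertible sheaf $\shL$ on $R_U$, with the following property: every orbit in $R_U$ contains a point $z$ such that $G_z\subset G_x$, and such that $G_z$ acts on the fiber of $\shL$ at $z$ by the restriction of $\chi$.
\end{proposition}

\proof
Apply Luna's slice theorem \cite{Luna} over an affine neighborhood of $\pi(x)$. It gives $U\ra M$ and a $G$-isomorphism $R_U\simeq G\times^{G_x}Z$ for some $G_x$-variety $Z$. Let $\shL$ be the pullback of the homogeneous line bundle on $G/G_x$ attached to $\chi$, and take $z\in Z$.
\qed

\section{Recollections on quiver moduli}\label{quiver}

Our notation follows \cite{RS}. Let $Q$ be a finite quiver, possibly with oriented cycles. Put $\Lambda=\ZZ Q_0$ and $\Lambda^+=\mathbb{N}Q_0$, and let
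$$
\langle\be,\bff\rangle_Q=\sum_{i\in Q_0}e_if_i-\sum_{\alpha:i\ra j}e_if_j
$$
be the Euler form. Fix a stability $\Theta\in\Hom(\Lambda,\QQ)$, with slope function $\mu(\be)=\Theta(\be)/\sum_ie_i$. A non-zero representation is \emph{semistable} if it has no subrepresentation of larger slope. A dimension vector is called semistable if it belongs to such a representation.

Fix a semistable dimension vector $\bd$ and vector spaces $V_i$ of dimension $d_i$. The group $G_\bd=\prod_i\GL(V_i)$ acts on the affine space $R_\bd=\bigoplus_{\alpha:i\ra j}\Hom(V_i,V_j)$. By King \cite{King}, the open set $R_\bd^\sst$ of semistable representations has a quasiprojective good quotient $M_\bd^\sst(Q)$. The stable locus $M_\bd^\st(Q)$ is a smooth open subset of it, which may be empty. The polystable points are the representations
$$
V\simeq S_1^{\oplus m_1}\oplus\dots\oplus S_s^{\oplus m_s},
$$
where the $S_j$ are pairwise non-isomorphic and stable of slope $\mu(\bd)$. The stabilizer of such a point is $\Aut(V)\simeq\prod_j\GL_{m_j}$.

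We shall use the Harder--Narasimhan stratification in the following form (\cite{Reineke}, Section 3). A \emph{type} is a decomposition $\bd=\bd^1+\dots+\bd^s$ into semistable dimension vectors of strictly decreasing slopes. Choose a corresponding decomposition $V_i=\bigoplus_kV_i^k$. Let $P\subset G_\bd$ be the parabolic subgroup preserving the filtration by the subspaces $V_i^1\oplus\dots\oplus V_i^k$, and let $Y\subset R_\bd$ be the set of representations that preserve this filtration and have semistable subquotients. The stratum of this type is a non-empty smooth locally closed subvariety of $R_\bd$, isomorphic to $G_\bd\times^PY$, of codimension
\begin{equation}\label{codimension}
-\sum_{k<l}\langle\bd^k,\bd^l\rangle_Q.
\end{equation}
The strata partition $R_\bd$, and can be numbered so that the union of the first $j$ of them is open for every $j$. This description also holds for dimension vectors that are not semistable.

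Let $\Sigma\subset\Lambda^+$ be the set consisting of $0$ and the semistable dimension vectors of slope $\mu(\bd)$. Taking direct sums shows that $\Sigma$ is closed under addition. It is well known to be saturated:

\begin{proposition}\label{saturation}
If $\be\in\Lambda$ and $n\be\in\Sigma$ for some integer $n\geq1$, then $\be\in\Sigma$.
\end{proposition}

\proof
Otherwise the dense stratum of $R_\be$ has a type $\be^1+\dots+\be^s$ with $s\geq2$. Then $n\be^1+\dots+n\be^s$ is a type for $n\be$, and its stratum has codimension zero by (\ref{codimension}). As $R_{n\be}$ is irreducible, the open set $R^\sst_{n\be}$ must be empty, a contradiction.
\qed

\medskip
The following is an instance of the argument of Atiyah and Bott (\cite{AB}, Section 13). We give the details, because we need it with finite coefficients.

\begin{proposition}\label{stack}
Every $G_\bd$-linearized invertible sheaf on $R_\bd^\sst$ comes from a character of $G_\bd$. Moreover, $H^2([R_\bd^\sst/G_\bd],\GG_m)=0$.
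\end{proposition}

\proof
Write $G=G_\bd$. Invertible sheaves on $R_\bd^\sst$ are trivial. A linearization of the trivial sheaf is a unit on $G\times R_\bd^\sst$ that equals $1$ on $\{1\}\times R_\bd^\sst$, hence a character by Rosenlicht's lemma.

Let $\ell$ be a prime. We claim that, in equivariant singular cohomology with coefficients in $\ZZ/\ell\ZZ$, the restriction map $H^*_G(R_\bd)\ra H^*_G(R_\bd^\sst)$ is surjective. Remove the unstable strata one at a time. By the Gysin sequence, it suffices to show that the equivariant Euler class of the normal bundle of each stratum is not a zero divisor.

The variety $Y$ is a vector bundle over $Z=\prod_kR^\sst_{\bd^k}$, so the equivariant cohomology of the stratum equals $H^*_L(Z)$, where $L=\prod_kG_{\bd^k}$. By the splitting principle, this ring embeds into $H^*_T(Z)$, where $T\subset L$ is a maximal torus. The subtorus $T_0=\GG_m^s$ that acts on each $V_i^k$ by a scalar $t_k$ acts trivially on $Z$. Choosing a complement $T_1\subset T$, we get
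$$
H^*_T(Z)=H^*_{T_1}(Z)[u_1,\dots,u_s],
$$
where $u_k$ is the Chern class of the character $t_k$. Along $Z$, the normal bundle is a quotient of the trivial bundle with fiber $\bigoplus_{k<l}\bigoplus_{\alpha:i\ra j}\Hom(V_i^k,V_j^l)$. Hence the part of its Euler class of highest degree in the $u_k$ is a product of factors $u_l-u_k$ with $k<l$. This is not a zero divisor, and the claim follows.

So $H^2([R_\bd^\sst/G],\mu_\ell)$ is generated by Chern classes of characters of $G$. By the Kummer sequence, $H^2([R_\bd^\sst/G],\GG_m)$ has no $\ell$-torsion. This holds for all $\ell$, and the group is torsion by Proposition \ref{injective}. Thus it vanishes.
\qed

\section{The main result}\label{main}

Consider the finite set
$$
\Sigma_\bd=\{\be\in\Sigma\mid\bd-\be\in\Sigma\}.
$$
Its elements are the dimension vectors of direct summands of polystable representations of dimension vector $\bd$. So it generates the subgroup $\Lambda_\bd\subset\Lambda$ of the introduction. The set can be computed recursively from the Euler form, because a dimension vector is semistable if and only if (\ref{codimension}) is non-zero for all its types with $s\geq2$.

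\begin{definition}
A function $w:\Sigma_\bd\ra\ZZ$ is \emph{additive} if $w(\be+\bff)=w(\be)+w(\bff)$ whenever $\be$, $\bff$ and $\bd-\be-\bff$ lie in $\Sigma$. It is \emph{linear} if it is the restriction of a homomorphism $\Lambda\ra\ZZ$. We write $A_\bd$ for the group of additive functions, and $L_\bd\subset A_\bd$ for the subgroup of linear ones.
\end{definition}

\begin{theorem}\label{main theorem}
For every quiver $Q$, stability $\Theta$ and semistable dimension vector $\bd$, there are isomorphisms
$$
H^2(M_\bd^\sst(Q),\GG_m)\simeq A_\bd/L_\bd
\quad\text{and}\quad
\Br(M_\bd^\sst(Q))\simeq\Hom(\Lambda_\bd,\ZZ)/L_\bd.
$$
The last group is isomorphic to $\Ext^1(\Lambda/\Lambda_\bd,\ZZ)$.
\end{theorem}

\proof
Write $M=M_\bd^\sst(Q)$, $R=R_\bd^\sst$ and $G=G_\bd$. The main step is to construct an isomorphism $A_\bd\simeq W(M)$.

Call a one-parameter subgroup $\lambda$ of $G$ \emph{elementary of type $\be$} if there are decompositions $V_i=V_i'\oplus V_i''$ with $\dim V_i'=e_i$, such that $\lambda(t)$ acts by $t$ on $V_i'$ and by $1$ on $V_i''$. Those of a given type are conjugate in $G$. A representation is fixed by $\lambda$ if and only if $V'$ and $V''$ are subrepresentations. So $\lambda$ has fixed points in $R$ exactly when $\be\in\Sigma_\bd$. In this case the fixed locus is the irreducible variety $R_\be^\sst\times R^\sst_{\bd-\be}$, where $R_0^\sst$ is a point.

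Let $w\in A_\bd$. For a polystable $V\simeq\bigoplus_jS_j^{\oplus m_j}$ in $R$, define a character
$$
\omega^w_V:\Aut(V)=\prod_j\GL_{m_j}\lra\GG_m,\quad
(g_j)_j\longmapsto\prod_j\det(g_j)^{w(\bdim S_j)}.
$$
Suppose that an elementary $\lambda$ of type $\be$ fixes $V$. Then $V'\simeq\bigoplus_jS_j^{\oplus n_j}$ for some $n_j\leq m_j$, and additivity gives
\begin{equation}\label{elementary}
\langle\omega_V^w,\lambda\rangle=\sum_jn_jw(\bdim S_j)=w(\be).
\end{equation}
A character of $\prod_j\GL_{m_j}$ is determined by its pairings with the subgroups that scale one stable summand. Hence the equations (\ref{elementary}), for all elementary $\lambda$ fixing $V$, characterize $\omega^w_V$.

We claim that the family $\omega^w=(\omega^w_V)$ is a weight. Fix a polystable $V$, and apply Proposition \ref{slice} to the character $\chi=\omega^w_V$. We obtain $U\ra M$ and $\shL$. Take a closed orbit in $R_U$ and a point $z$ on it as in that proposition. Its image in $R$ is a polystable representation $N$, and $\Aut(N)\subset\Aut(V)$ as subgroups of $G$. The type of an elementary one-parameter subgroup depends only on its action on the vector spaces $V_i$. So the restriction of $\omega^w_V$ to $\Aut(N)$ satisfies (\ref{elementary}), and therefore
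\begin{equation}\label{restriction}
\omega^w_N=\omega^w_V|_{\Aut(N)}.
\end{equation}
Thus $\shL$ induces $\omega^w$ at $z$, and by conjugation on the whole orbit. It follows that $\shL$ induces $\omega^w$ over $U$, which proves the claim.

We now have a homomorphism $A_\bd\ra W(M)$. It is injective by (\ref{elementary}), since every $\be\in\Sigma_\bd$ belongs to a summand of some polystable representation. For surjectivity, take $\omega\in W(M)$ and consider the function $n$ of Proposition \ref{pairing}. For $\be\in\Sigma_\bd$, put $w(\be)=n(\lambda,x)$, where $\lambda$ is elementary of type $\be$ and $x\in R$ is fixed by $\lambda$. This is independent of $x$ because the fixed locus is connected, and independent of $\lambda$ by property (2). Suppose that $\be$, $\bff$ and $\bd-\be-\bff$ lie in $\Sigma$. Let $x$ be a direct sum of three semistable or zero representations with these dimension vectors, and let $\lambda$ and $\lambda'$ scale the first and the second summand. Then $\lambda\lambda'$ is elementary of type $\be+\bff$, so property (3) gives $w(\be+\bff)=w(\be)+w(\bff)$. Hence $w\in A_\bd$. By property (1), each $\omega_V$ satisfies (\ref{elementary}), so that $\omega=\omega^w$.

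The character $\prod_i\det(g_i)^{c_i}$ of $G$ pairs with an elementary subgroup of type $\be$ to $\sum_ic_ie_i$. By the first part of Proposition \ref{stack}, the image of $\Pic^G(R)$ in $W(M)\simeq A_\bd$ is therefore $L_\bd$. The second part, together with Proposition \ref{sequence}, shows that $\delta$ induces an isomorphism $A_\bd/L_\bd\simeq H^2(M,\GG_m)$.

It remains to find the torsion part. Restriction embeds $\Hom(\Lambda_\bd,\ZZ)$ into $A_\bd$, and every homomorphism $\Lambda_\bd\ra\ZZ$ has a positive multiple that extends to $\Lambda$. Conversely, suppose that $nw$ is the restriction of $c\in\Hom(\Lambda,\ZZ)$ for some $n\geq1$. Then $c/n$ takes integral values on the generating set $\Sigma_\bd$ of $\Lambda_\bd$, and so $w\in\Hom(\Lambda_\bd,\ZZ)$. Thus $\Br(M)$ is the cokernel of $\Hom(\Lambda,\ZZ)\ra\Hom(\Lambda_\bd,\ZZ)$, which is $\Ext^1(\Lambda/\Lambda_\bd,\ZZ)$.
\qed

\medskip
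In particular, the Brauer group is always finite. It vanishes if and only if $\Lambda_\bd$ is saturated in $\Lambda$, that is, $\Lambda/\Lambda_\bd$ is torsion-free.

\section{Local triviality}\label{local}

Although $\Lambda_\bd$ need not be saturated, its failure to be so cannot be detected on a single representation. This has the following geometric meaning.

\begin{theorem}\label{local triviality}
Every Brauer--Severi scheme over $M_\bd^\sst(Q)$ is locally trivial for the Zariski topology.
\end{theorem}

\proof
By Theorem \ref{main theorem}, its Brauer class is $\delta(\omega^w)$ for some $w\in\Hom(\Lambda_\bd,\ZZ)$. Let $V$ be a polystable point, and let $\be^1,\dots,\be^r$ be the dimension vectors of its stable summands, repeated according to their multiplicities. Put
$$
\Lambda_V=\Lambda\cap\sum_j\QQ\be^j.
$$
This group is generated by the $\be^j$ together with those of its elements $\bx=\sum_jt_j\be^j$ that have rational coefficients $0\leq t_j<1$. If $n$ is a common denominator of the $t_j$, then both $n\bx$ and $n(\bd-\bx)$ are non-negative integral combinations of the $\be^j$. Proposition \ref{saturation} gives $\bx\in\Sigma_\bd$. Hence $\Lambda_V\subset\Lambda_\bd$.

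Since $\Lambda_V$ is a direct summand of $\Lambda$, we can subtract a linear function from $w$ and assume that $w$ vanishes on $\Lambda_V$. This does not change the Brauer class, and it makes $\omega^w_V$ trivial. By (\ref{restriction}), the weight $\omega^w$ is then trivial over the image of the \'etale morphism $U\ra M_\bd^\sst(Q)$, which is an open neighborhood of the point given by $V$. By Proposition \ref{sequence}, the Brauer class vanishes on this neighborhood. There the Brauer--Severi scheme is the projectivization of a vector bundle.
\qed

\medskip
As the stable locus is smooth, it follows that the restriction map
$$
\Br(M_\bd^\sst(Q))\lra\Br(M_\bd^\st(Q))
$$
is zero. So none of the non-zero classes found in \cite{RS} extends to a Brauer class on the whole moduli space.

The Brauer group also disappears after scaling the dimension vector.

\begin{proposition}
We have $\Br(M_{n\bd}^\sst(Q))=0$ for all sufficiently large $n$.
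\end{proposition}

\proof
The sets $\Sigma_{n\bd}$ increase with $n$, and their union is closed under addition. The groups $\Lambda_{n\bd}$ become stationary, with some value $\Lambda_\infty$, and we have to check that this is saturated. Let $\bx\in\Lambda$ with $k\bx\in\Lambda_\infty$ for some $k\geq1$. Write $k\bx=\be-\bff$ with $\be,\bff\in\Sigma_{m\bd}$. Then
$$
k(m\bd+\bx)=\be+(m\bd-\bff)+(k-1)m\bd
$$
lies in $\Sigma$, and by symmetry so does $k(m\bd-\bx)$. Proposition \ref{saturation} gives $m\bd+\bx\in\Sigma_{2m\bd}$, whence $\bx\in\Lambda_\infty$.
\qed

\section{Loop and Kronecker quivers}\label{lkq}

For the two families of quivers studied in \cite{RS}, even the full cohomology group vanishes. This is a special case of the following statement, which covers both the generic and the trivial stabilities.

\begin{proposition}
Suppose that all elements of $\Sigma_\bd$ are proportional to $\bd$, or that the slope function is constant. Then $H^2(M_\bd^\sst(Q),\GG_m)=0$. This applies to all stabilities on quivers with at most two vertices, in particular to multiple loop and generalized Kronecker quivers.
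\end{proposition}

\proof
We show that every additive function $w$ is linear. In the first case, write $\bd=g\be$ with $\be$ primitive. By Proposition \ref{saturation}, we have $\Sigma_\bd=\{0,\be,\dots,g\be\}$, and $w(k\be)=kw(\be)$. Since $\be$ is primitive, $w$ is linear. In the second case, all non-zero representations are semistable. Then $\Sigma_\bd$ consists of all $\be$ with $0\leq e_i\leq d_i$, and $w(\be)=\sum_ie_iw(i)$, where $i$ runs over the vertices with $d_i>0$.

For at most two vertices, either the slope function is constant, or dimension vectors of equal slope are proportional.
\qed

\section{Weighted points on the projective line}\label{points}

Non-zero classes can thus occur only for stabilities between the generic and the trivial ones. We find them for subspace quivers.

Let $C$ be a finite set, and let $Q$ have vertices $\{0\}\sqcup C$, with one arrow $x\ra0$ for each $x\in C$. Take $d_0=2$ and $d_x=1$. Choose positive rational numbers $\theta_x\leq1$ with sum $2$, and put $\Theta(\be)=\sum_x\theta_xe_x-e_0$. For a subset $I\subset C$, write $\theta(I)=\sum_{x\in I}\theta_x$.

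A representation is a family of vectors in $\CC^2$. It is semistable if and only if the vectors are non-zero, and $\theta(I)\leq1$ whenever the vectors indexed by $I$ lie on one line. So $M_\bd^\sst(Q)$ is the projective variety
$$
M_\theta=(\PP^1)^C/\!\!/_\theta\PGL_2
$$
of weighted points on the line. Let $\be_I$ be the dimension vector with entry $1$ at the vertex $0$ and at the vertices in $I$, and with entry $0$ elsewhere. If $\theta(I)=1$, then the representation of dimension vector $\be_I$ with non-zero maps along the arrows from $I$ is stable. The only other vectors between $0$ and $\bd$ killed by $\Theta$ are $0$ and $\bd$. Therefore
\begin{equation}\label{subsets}
\Sigma_\bd=\{0,\bd\}\cup\{\be_I\mid\theta(I)=1\}.
\end{equation}
The strictly semistable points of $M_\theta$ correspond to the partitions of $C$ into two subsets of weight $1$. There are finitely many, so the singularities are isolated.

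\begin{proposition}
For $2m\geq4$ points of equal weight, we have $\Br(M_\theta)=0$, and $H^2(M_\theta,\GG_m)$ is free of rank $\frac12\binom{2m}{m}+1-2m$.
\end{proposition}

\proof
The only conditions on an additive function are $w(0)=0$ and $w(\be_I)+w(\bd-\be_I)=w(\bd)$. So $A_\bd$ has rank $\frac12\binom{2m}{m}+1$. The group $\Lambda_\bd$ contains the differences of any two basis vectors indexed by $C$, and a vector with $e_0=1$. It therefore equals the kernel of $\Theta$, which is saturated of rank $2m$. Now apply Theorem \ref{main theorem}.
\qed

\medskip
For $m=3$, the moduli space is the Segre cubic threefold, and the group is $\ZZ^5$. Unequal weights produce torsion, and the torsion is arbitrary.

\begin{theorem}\label{all groups}
For every finite abelian group $B$, there are a finite set $C$ and rational weights $\theta$ such that
$$
\Br(M_\theta)=H^2(M_\theta,\GG_m)\simeq B.
$$
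\end{theorem}

\proof
Choose an integer $h\geq2$ with $hB=0$. Let $J=B\times\{1,\dots,3h\}$, and let $\varphi:J\ra B$ be the projection. Define $C$ as the set of all subsets $x\subset J$ with $\sum_{j\in x}\varphi(j)=0$. It contains $\emptyset$ and $J$, and it is closed under complements and disjoint unions. By a \emph{block} we mean a subset of a fiber of $\varphi$ with $h$ elements. Every block belongs to $C$.

For $j\in J$, put $I_j=\{x\in C\mid j\in x\}$ and $\be^j=\be_{I_j}$. Consider the affine subspace $E\subset\QQ^C$ given by the equations
$$
\theta(C)=2\quad\text{and}\quad\theta(I_j)=1\quad\text{for all }j\in J.
$$
Taking complements shows that $I_j$ has $|C|/2$ elements, so $E$ contains the constant vector with entries $2/|C|<1$. Choose $\theta\in E$ close to this vector, and outside the finitely many hyperplanes $\theta(I)=1$ that do not contain $E$. Then $0<\theta_x<1$ for all $x$. Moreover, if $\theta(I)=1$, then this equation is a linear combination of the equations of $E$. This means that
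\begin{equation}\label{combination}
\be_I=c\,\bd+\sum_{j\in J}c_j\be^j
\end{equation}
for some rational numbers $c$ and $c_j$.

We claim that such a subset $I$ is one of the $I_j$, or the complement of one of them. Replacing $I$ by its complement if necessary, we may assume that $\emptyset\notin I$. Evaluating (\ref{combination}) at the vertex $\emptyset\in C$ gives $c=0$, and evaluating at the vertex $0$ then gives $\sum_jc_j=1$. The function $f(x)=\sum_{j\in x}c_j$ on $C$ is the indicator function of $I$. It is additive on disjoint unions, so it cannot take the value $1$ on two disjoint sets.

Partition $J$ into blocks. As $f(J)=1$, one of these blocks, say $x_0$, has $f(x_0)=1$. So $f$ vanishes on every block disjoint from $x_0$. Each fiber of $\varphi$ has more than $h$ elements outside $x_0$. Comparing two blocks that differ in one element, we see that the $c_j$ are constant on these elements, and therefore zero. Now take $j\in x_0$, and complete it to a block by $h-1$ elements outside $x_0$. This shows that $c_j\in\{0,1\}$. Hence exactly one $c_j$ equals $1$ and all others vanish, which proves the claim.

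By (\ref{subsets}), the set $\Sigma_\bd$ consists of $0$, $\bd$, the $\be^j$ and the $\bd-\be^j$. Evaluation at $\bd$ and the $\be^j$ thus embeds $A_\bd$ into $\ZZ\oplus\ZZ^J$. The coordinate functions on $\Lambda$ map to $(2,1_J)$ and to the vectors $(1,1_x)$ with $x\in C$, where $1_x$ is the indicator vector of $x\subset J$. Since $\emptyset$ and $J$ belong to $C$, we obtain
$$
(\ZZ\oplus\ZZ^J)/L_\bd=\ZZ^J/\langle1_x\mid x\in C\rangle.
$$
The map $\varphi$ induces a surjection from this group onto $B$, and we check that it is injective. Comparing blocks again, we see that the class of the basis vector indexed by $j$ depends only on $b=\varphi(j)$. Denote it by $[b]$. Subsets with one and with three elements give the relations $[0]=0$ and $[b]+[b']+[-b-b']=0$. So $b\mapsto[b]$ is a homomorphism, and it is inverse to our surjection.

In particular, $L_\bd$ has finite index in $\ZZ\oplus\ZZ^J$. Hence $\bd$ and the $\be^j$ are linearly independent, and form a basis of $\Lambda_\bd$. It follows that $\Hom(\Lambda_\bd,\ZZ)=A_\bd=\ZZ\oplus\ZZ^J$, and Theorem \ref{main theorem} completes the proof.
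\qed

\section{Brauer groups for moduli of vector bundles}\label{curves}

Let $X$ be a smooth projective connected curve of genus $g\geq2$, and let $L$ be an invertible sheaf of degree $d$ on $X$. Denote by $M_X(r,L)$ the moduli space of semistable bundles of rank $r\geq2$ with determinant isomorphic to $L$. The result of \cite{BBGN} that we use states, for $(g,r)\neq(2,2)$, that the Brauer group of the stable locus is generated by the class of the universal projective bundle, restricted to a point of $X$.

\begin{theorem}\label{bundles}
We have $H^2(M_X(r,L),\GG_m)=0$. In particular, the Brauer group of $M_X(r,L)$ vanishes.
\end{theorem}

\proof
Write $M=M_X(r,L)$. For $g=r=2$, this variety is smooth, projective and rational \cite{NR}, so we may exclude this case.

We use the standard presentation of $M$ as a good quotient (see \cite{DN}). After twisting, we may assume that $d$ is large. Let $R$ be the variety of semistable bundles $E$ of rank $r$ with $\det E\simeq L$, together with a basis of $H^0(X,E)$. It is smooth and connected, and $M$ is its good quotient by $G=\GL_N$, where $N=d+r(1-g)$. The stabilizer of a point is $\Aut(E)$, and there is a $G$-linearized universal bundle $\shE$ on $X\times R$.

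The generator of the Brauer group of the stable locus of $M$ becomes trivial on the stable locus of $R$, because there the universal projective bundle comes from $\shE$. Since $R$ is smooth and connected, the map $H^2(M,\GG_m)\ra H^2(R,\GG_m)$ is zero. By Propositions \ref{sequence} and \ref{injective}, it remains to show that $\Pic^G(R)\ra W(M)$ is surjective.

Write $(r,d)=h(r_0,d_0)$ with $r_0,d_0$ coprime, and let $\omega\in W(M)$. For $1\leq k\leq h$, let $\lambda_k$ be the one-parameter subgroup of $G$ that scales the first $kN/h$ basis vectors. Its fixed locus parametrizes direct sums $E'\oplus E''$ with bases of the two spaces of sections, where $E'$ has rank $kr_0$ and degree $kd_0$. For $k=h$, this locus is $R$. For $k<h$, the determinant of $E'$ maps it smoothly onto $\Pic^{kd_0}(X)$ with connected fibers. So it is connected in both cases, and Proposition \ref{pairing} attaches an integer $w(k)$ to it. Evaluating at a direct sum of $h$ bundles of rank $r_0$ and degree $d_0$, and using properties (2) and (3), we get $w(k)=kw(1)$. As in the proof of Theorem \ref{main theorem}, the numbers $w(k)$ determine the characters $\omega_E$. Thus $\omega\mapsto w(1)$ embeds $W(M)$ into $\ZZ$.

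Up to sign, the determinant of the restriction of $\shE$ to a point of $X$ maps to $r_0$, and the determinant of the cohomology of $\shE$ along $X$ maps to $d_0+r_0(1-g)$. These two integers are coprime, so $\Pic^G(R)\ra W(M)$ is surjective.
\qed

\begin{thebibliography}{99}

\bibitem{Achenjang}
N.\ Achenjang: On Brauer groups of tame stacks. arXiv:2410.06217.

\bibitem{AB}
M.\ Atiyah, R.\ Bott: The Yang--Mills equations over Riemann surfaces. Philos.\ Trans.\ Roy.\ Soc.\ London Ser.\ A 308 (1983), 523--615.

\bibitem{BBGN}
V.\ Balaji, I.\ Biswas, O.\ Gabber, D.\ Nagaraj: Brauer obstruction for a universal vector bundle. C.\ R.\ Math.\ Acad.\ Sci.\ Paris 345 (2007), 265--268.

\bibitem{BPT}
P.\ Belmans, G.\ Petrella, S.\ Torres: Brauer groups of resolved quiver moduli via gerbes. arXiv:2607.06164.

\bibitem{BHH}
I.\ Biswas, A.\ Hogadi, Y.\ Holla: The Brauer group of desingularization of moduli spaces of vector bundles over a curve. Cent.\ Eur.\ J.\ Math.\ 10 (2012), 1300--1305.

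\bibitem{deJong}
A.\ J.\ de Jong: A result of Gabber. Preprint.

\bibitem{DF}
F.\ DeMeyer, T.\ Ford: On the Brauer group of toric varieties. Trans.\ Amer.\ Math.\ Soc.\ 335 (1993), 559--577.

\bibitem{DFM}
F.\ DeMeyer, T.\ Ford, R.\ Miranda: The cohomological Brauer group of a toric variety. J.\ Algebraic Geom.\ 2 (1993), 137--154.

\bibitem{DN}
J.-M.\ Drezet, M.\ S.\ Narasimhan: Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques. Invent.\ Math.\ 97 (1989), 53--94.

\bibitem{GB}
A.\ Grothendieck: Le groupe de Brauer II. In: Dix expos\'es sur la cohomologie des sch\'emas. North-Holland, Amsterdam, 1968.

\bibitem{IJ}
J.\ Iyer, R.\ Joshua: Brauer groups of algebraic stacks and GIT-quotients. arXiv:2106.14268.

\bibitem{King}
A.\ King: Moduli of representations of finite-dimensional algebras. Quart.\ J.\ Math.\ Oxford 45 (1994), 515--530.

\bibitem{LBS}
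L.\ Le Bruyn, A.\ Schofield: Rational invariants of quivers and the ring of matrix invariants. In: Perspectives in ring theory. Kluwer, Dordrecht, 1988.

\bibitem{Luna}
D.\ Luna: Slices \'etales. M\'em.\ Soc.\ Math.\ France 33 (1973), 81--105.

\bibitem{NR}
M.\ S.\ Narasimhan, S.\ Ramanan: Moduli of vector bundles on a compact Riemann surface. Ann.\ of Math.\ 89 (1969), 14--51.

\bibitem{Ojanguren}
M.\ Ojanguren: A non-trivial locally trivial algebra. J.\ Algebra 29 (1974), 510--512.

\bibitem{Reineke}
M.\ Reineke: The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli. Invent.\ Math.\ 152 (2003), 349--368.

\bibitem{RS}
M.\ Reineke, S.\ Schr\"oer: Brauer groups for quiver moduli. Algebr.\ Geom.\ 4 (2017), 452--471; arXiv:1410.0466.

\bibitem{Saltman}
D.\ Saltman: The Brauer group and the center of generic matrices. J.\ Algebra 97 (1985), 53--67.

\bibitem{Sansuc}
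J.-J.\ Sansuc: Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres. J.\ Reine Angew.\ Math.\ 327 (1981), 12--80.

\end{thebibliography}

\end{document}
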